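\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cores}
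\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}

\title[Sharp uniform bounds for torsion cycles]{Sharp uniform bounds for torsion cycles of codimension 2 over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider smooth projective varieties $X$ over number fields with $H^2(X,\cO_X)=0$. Charles and Pirutka bounded the order of $CH^2(X)_\tors$ at the points of a family with values in one fixed ring of $S$-integers. We give a bound valid over all number fields. It is exponential in the degree of the field and in the number of bad places, which is optimal in each variable, and it has one further factor, a class number with coefficients in $\Br(\bar X)$. This factor is $1$ when $\Br(\bar X)=0$. It cannot be omitted in general: for an explicit Enriques surface over $\Q$, the torsion grows like the $2$-torsion of the class group along a sequence of quadratic fields. We also extend their bound on the $\ell$-primary exponent to finitely generated fields.
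\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

By Merel's theorem \cite{Merel}, the torsion of an elliptic curve over a number field is bounded in terms of the degree of the field. No such bound is known for abelian varieties of higher dimension; see \cite{GG} for the present state of the problem. Two weaker forms of uniformity are available. The $\ell$-primary torsion is bounded in one-parameter families, by Cadoret and Tamagawa \cite{CaTa1,CaTa2}. And reduction modulo two small primes bounds the whole torsion in terms of the dimension, the degree of the field and the \emph{number} of places of bad reduction.

These are statements about cycles of codimension $1$. In codimension $2$, Colliot-Th\'el\`ene--Raskind \cite{CTR91} and Salberger \cite{Sal} showed that $CH^2(X)_\tors$ is finite for a smooth projective variety $X$ over a number field with $H^2(X,\cO_X)=0$. Charles and Pirutka studied how this group varies.

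\begin{theorem}[{\cite[Th\'eor\`emes 1.2, 2.13 and 1.4]{CP}}]\label{thm:CP}
Let $\pi:\mathcal X\to\mathcal S$ be smooth and projective, with geometrically integral fibres satisfying $H^2(\mathcal X_s,\cO)=0$.
\begin{enumerate}[(a)]
\item If $\mathcal S$ is a curve over a number field and $\ell$ is a prime, the exponent of $CH^2(\mathcal X_s)\{\ell\}$ is bounded at the points $s$ of bounded degree.
\end{enumerate}
Suppose instead that $\mathcal S$ is integral, separated and of finite type over $\Z$. Let $k$ be a number field, and let $s\in\mathcal S(k)$ extend to a nonempty open set $U\subset\Spec\cO_k$.
\begin{enumerate}[(a),start=2]
\item The exponent of $CH^2(\mathcal X_s)_\tors$ is bounded in terms of $\pi$, $[k:\Q]$ and the number of primes missing from $U$.
\item The order of $CH^2(\mathcal X_s)_\tors$ is bounded in terms of $\pi$ and $U$.
\end{enumerate}
\end{theorem}

The proof of (c) uses the class numbers and the cohomology of \'etale covers of $U$, and it gives no estimate as $U$ varies. One would like to know whether the order, like the exponent, is bounded in terms of the degree and the number of bad places, and if so how fast it grows. We show that the answer is yes when the geometric Brauer group vanishes, with exponential growth, and no in general.

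\subsection{A lower bound from Ch\^atelet surfaces}\label{ss:chatelet}

A variant of the example in \cite[\S1.2]{CP} shows what growth must be allowed. Fix $d,r\ge1$. By weak approximation there is a totally real field $k$ of degree $d$ with a single place above $2$. The field $k(\sqrt{-1})$ is not contained in the Hilbert class field of $k$, so we can choose $r-1$ distinct odd principal primes that are inert in it. Let $a$ generate their product, and let $X$ be the Ch\^atelet surface
\[
y^2+z^2=x(x-a)(x+a).
\]
It has at most $r$ places of bad reduction, and the cohomology of $\bar X$ is torsion free with $b_1=b_3=0$ and $b_2=6$.

Here $CH^2(X)_\tors$ is the group $A_0(X)$ of zero-cycles of degree $0$. By \cite[Theorem 8.13]{CTSSD}, its image in $\bigoplus_vA_0(X_{k_v})$ has index at most $8$. The local group has order $4$ at each prime dividing $a$ \cite{Dalawat}. It is nonzero at each real place, because the real locus has two components. Hence
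\begin{equation}\label{eq:chatelet}
|CH^2(X)_\tors|\ge 2^{d+2r-5}.
\end{equation}

\subsection{Statement of the results}

A \emph{variety} is from now on smooth, projective and geometrically integral over a field $k$ of characteristic $0$. Let $X$ be a variety with $H^2(X,\cO_X)=0$. Write $b_i$ for its Betti numbers and $t_i$ for the order of $\bigoplus_\ell H^i(\bar X,\Z_\ell)_\tors$. In \S\ref{ss:invariants} we define one more integer $m=m(X)$, which equals $1$ if $b_1=0$ and is bounded in families. As in \cite{CP}, we call
\[
\Theta(X)=\Ker[CH^2(X)\to CH^2(\bar X)]
\]
the arithmetic part of $CH^2(X)_\tors$, and the quotient by $\Theta(X)$ the geometric part.

We first extend Theorem \ref{thm:CP}(a) beyond number fields.

\begin{theorem}\label{thm:exponent}
Let $k$ be finitely generated over $\Q$, let $S$ be a geometrically integral quasi-projective curve over $k$, and let $\pi:\mathcal X\to S$ be a smooth projective family of varieties with $H^2(\mathcal X_s,\cO)=0$. Given a prime $\ell$ and $d\ge1$, a single power of $\ell$ kills $CH^2(\mathcal X_s)\{\ell\}$ for all extensions $K/k$ of degree at most $d$ and all $s\in S(K)$.
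\end{theorem}

Our main result concerns the order. Let $k$ be a number field. A finite place $v$ is \emph{bad} for $X$ if $X_{k_v}$ has no smooth projective model over $\cO_v$. Consider the finite Galois module
\[
B=\bigoplus_\ell H^3(\bar X,\Z_\ell(2))_\tors=\Br(\bar X)(1),
\]
and let $h(X)$ be the number of classes in $H^1(k,B)$ that are unramified at every finite place. If Galois acts trivially on $B$, then $h(X)=|\Hom(\Cl^+(k),B)|$, where $\Cl^+(k)$ is the narrow class group.

\begin{theorem}\label{thm:order}
Let $X$ be a variety with $H^2(X,\cO_X)=0$ over a number field of degree $d$, having at most $r$ bad places. Then
\[
|\Theta(X)|\le c^{\,d+r}\,h(X),\qquad
|CH^2(X)_\tors|\le c^{\,d+r}\,h(X)\cdot t_4\,(r+2)^{12b_3d},
\]
where $c$ is an effective constant depending only on $b_1,b_2,t_2,t_3$ and $m$.
\end{theorem}

No family appears in this statement. If $b_1=0$, the constants depend only on the cohomology groups of $\bar X$. For example, one constant serves for all Dolgachev surfaces, although they form infinitely many deformation classes. When $d$ is fixed the bound is $h(X)\exp(O(r+1))$, and when $r$ is fixed it is $h(X)\exp(O(d))$. By \eqref{eq:chatelet}, both rates are optimal.

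\begin{corollary}\label{cor:family}
Let $\mathcal S$ be of finite type over $\Z$ and let $\pi:\mathcal X\to\mathcal S$ be smooth and projective. Assume that the fibres of characteristic $0$ are geometrically integral with $H^2(\mathcal X_s,\cO)=0$. For each $d$ there is a constant $c=c(\pi,d)$ with the following property. If $[k:\Q]\le d$ and $s\in\mathcal S(k)$ extends to the complement of $r$ primes in $\Spec\cO_k$, then
\[
|CH^2(\mathcal X_s)_\tors|\le c^{\,r+1}\,h(\mathcal X_s).
\]
In particular $|CH^2(\mathcal X_s)_\tors|\le c^{\,r+1}$ if $\Br(\mathcal X_{\bar s})=0$.
\end{corollary}

This contains Theorem \ref{thm:CP}(c). Indeed, for fixed $U$ the module $B$ has bounded order and is unramified over $U[1/t_3]$, so by Hermite's theorem only finitely many modules occur.

It remains to decide whether the factor $h(X)$ is needed. Put
\[
f(u)=u^2-42u-7.
\]

\begin{theorem}\label{thm:enriques}
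Let $X/\Q$ be the Enriques surface obtained as the quotient of the Kummer surface $z^2=f(s^2)f(t^2)$ by $(s,t,z)\mapsto(-s,-t,-z)$. Let $p_1,\dots,p_\omega$ be distinct primes $\equiv1\pmod{56}$, pairwise quadratic residues, such that $7$ is a fourth power modulo each of them. Put $k=\Q(\sqrt{p_1\cdots p_\omega})$. Then $h(X_k)=2^{\omega-1}$ and
\[
h(X_k)\le|CH^2(X_k)_\tors|\le c_0\,h(X_k),
\]
where $c_0$ is an absolute constant. Such primes exist for every $\omega\ge1$.
\end{theorem}

Here the variety is fixed, $d=2$ and $r$ is bounded. So Theorem \ref{thm:CP}(b) becomes false if the exponent is replaced by the order, and $h(X)$ cannot be replaced by a smaller power of itself in Theorem \ref{thm:order}.

Two points are left open. We do not know whether the factor $(r+2)^{12b_3d}$ can be absorbed into $c^{d+r}$ when $d$ and $r$ grow together. It comes from the geometric part, which for the product of a curve with $\mathbb P^1$ is torsion in a Jacobian. Also, we prove that $h$ is needed for one surface only.

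\begin{question}
Let $X$ be a surface over a number field $k$ with $H^2(X,\cO_X)=0$ and $\Br(\bar X)\ne0$. Is there a $d$ such that $|CH^2(X_K)_\tors|$ is unbounded for $[K:k]\le d$?
\end{question}

Section \ref{s:exponent} bounds the exponent of $\Theta(X)$ over an arbitrary field and treats the geometric part. The framework is that of \cite{CTR91,CT93,CP}. Sections \ref{s:duality} and \ref{s:order} prove Theorem \ref{thm:order}. In \cite{CTR91,CP}, torsion cycles are lifted to torsion cycles on an integral model, at the cost of a class number. We lift cohomology classes with divisible coefficients instead, which costs nothing, and then estimate each step of the Hochschild--Serre filtration by arithmetic duality. Section \ref{s:enriques} proves Theorem \ref{thm:enriques}.

\subsection{Notation}

For an abelian group $A$, we write $A[n]$ for the $n$-torsion and $A\{\ell\}$ for the $\ell$-primary torsion. Cohomology is \'etale or Galois cohomology. The absolute Galois group of $k$ is $G_k$, and $\bar X=X_{\bar k}$. The index $\ind(X)$ is the greatest common divisor of the degrees of the closed points of $X$. Once a prime $\ell$ is fixed, we put $\Lambda=\Q_\ell/\Z_\ell$. The Kummer class of $a\in k^*$ is written $(a)$. Groups of points of tori are written additively. At a finite place $v$ of a number field, $\cO_v\subset k_v$ is the completed local ring, $\F_v$ the residue field and $I_v$ the inertia group.

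\section{The exponent over an arbitrary field}\label{s:exponent}

In this section $k$ is any field of characteristic $0$, $X$ is a variety over $k$ with $H^2(X,\cO_X)=0$, and $\ell$ is a prime.

\subsection{Torsion cycles and cohomology: reminders}

Put $\bar H^i=H^i(\bar X,\Lambda(2))$ and $W_i=H^i(\bar X,\Z_\ell(2))\otimes\Lambda$. There are exact sequences
\begin{equation}\label{eq:uct}
0\to W_i\to\bar H^i\to H^{i+1}(\bar X,\Z_\ell(2))_\tors\to0.
\end{equation}
Let $\NS=\NS(\bar X)$. The hypothesis on $X$ gives $\NS\otimes\Z_\ell=H^2(\bar X,\Z_\ell(1))$. Let $M=\NS/\NS_\tors$, and let $T$ be the torus with $T(\bar k)=M\otimes\bar k^*$. For $i=1,2$, the sequence \eqref{eq:uct} reads
\begin{equation}\label{eq:H12}
0\to W_1\to\bar H^1\to\NS\{\ell\}(1)\to0,\qquad
0\to T\{\ell\}\to\bar H^2\to B\{\ell\}\to0.
\end{equation}

The Hochschild--Serre spectral sequence gives a filtration $F^1\supset F^2\supset F^3$ on $H^3(X,\Lambda(2))$. The group $F^1$ is the kernel of the map to $\bar H^3$, and $F^2$ is the kernel of the edge map
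\[
\epsilon:F^1\to H^1(k,\bar H^2).
\]
The quotient $F^2/F^3$ embeds in the cokernel of $d_2:H^0(k,\bar H^2)\to H^2(k,\bar H^1)$. Finally, $F^3$ is the image of $H^3(k,\Lambda(2))$. Put
\[
N=N(X)=\Ker[H^3(X,\Lambda(2))\to H^3(k(X),\Lambda(2))],\qquad N_i=N\cap F^i.
\]

\begin{proposition}\label{prop:bloch}
The classes in $N$ are locally trivial for the Zariski topology. There is a surjection $\beta:N\to CH^2(X)\{\ell\}$, and $\beta(N_1)=\Theta(X)\{\ell\}$.
\end{proposition}

The first assertion is due to Bloch and Ogus \cite{BO}. The map $\beta$ is Bloch's and rests on the Merkurjev--Suslin theorem \cite[\S3]{CT93}. The last assertion uses \cite[Theorem 2.2]{CTR85}; see \cite[Proposition 2.5]{CP}. We recall how $\beta$ is computed. A class in $N$ is represented, for some $j$, by rational functions $f_Z$ on finitely many prime divisors $Z$ such that $\sum\operatorname{div}f_Z$ is divisible by $\ell^j$. Its image is $\ell^{-j}\sum\operatorname{div}f_Z$.

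For a finite extension $K/k$, put $P_K=\Pic(X_K)\otimes K^*$ and define
\[
\gamma_K:P_K\otimes\Lambda\to H^3(X,\Lambda(2)),\qquad
\mathcal L\otimes a\otimes\ell^{-j}\mapsto\cores_{K/k}\big((a)\cup c_1(\mathcal L)\big),
\]
the cup product being taken modulo $\ell^j$. Let $D=D(X)$ be the sum of the images of all the $\gamma_K$. Let $\nu_K:P_K\to T(K)\to T(k)$ be the natural map followed by the norm. The Kummer sequence
\[
0\to T(k)\otimes\Lambda\to H^1(k,T\{\ell\})\to H^1(k,T)\{\ell\}\to0
\]
and \eqref{eq:H12} give a map $\tau:T(k)\otimes\Lambda\to H^1(k,\bar H^2)$. We normalize signs so that $\epsilon((a)\cup\alpha)=(a)\cup\alpha_{\bar k}$. Since $\epsilon$ commutes with corestriction,
\begin{equation}\label{eq:edge}
\epsilon\circ\gamma_K=\tau\circ(\nu_K\otimes1).
\end{equation}

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item We have $D\subset N_1$, and $\Theta(X)\{\ell\}$ is a quotient of $N_1/D$.
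\item There is a finite extension $K/k$ such that $\nu_K(P_K)\supset[K:k]\,T(k)$.
\item There is an exact sequence
\[
H^1(k,T)\{\ell\}\to H^1(k,\bar H^2)/\epsilon(D)\to H^1(k,B\{\ell\}).
\]
\item If $X$ is a curve, then $N=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $c_1(\mathcal L)$ vanishes at the generic point and $(a)$ vanishes over $\bar k$, so $D\subset N_1$. The generators of $D$ are represented by functions $f_Z$ that are norms of constants. These have trivial divisor, so $\beta(D)=0$.

(2) Choose $K$ such that $\Pic(X_K)\to\NS$ is onto. Then $P_K\to T(K)$ is onto.

(3) By (2), $\nu_K\otimes1$ is onto for this $K$. By \eqref{eq:edge}, $\epsilon(D)$ is therefore the image of $\tau$. Now combine the Kummer sequence with \eqref{eq:H12}.

(4) By localization, $N$ is generated by the Gysin images of the groups $k(x)^*\otimes\Lambda$, for $x$ a closed point. Put $K=k(x)$ and let $x'\in X_K(K)$ be the tautological point. The image of $a\otimes\lambda$ is $\pm\gamma_K(\cO(x')\otimes a\otimes\lambda)$.
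\end{proof}

\subsection{Invariants}\label{ss:invariants}

Let $G=\Gal(L/k)$ be the image of $G_k$ in the automorphism group of $\NS$, and put $g=|G|$. A finite subgroup of $\mathrm{GL}(M)$ injects into $\mathrm{GL}(M/3M)$, so $g$ is bounded in terms of $b_2$ and $t_2$. The field $L$ splits $T$, so $g$ kills $H^1(k,T)$.

If $b_1=0$, put $m=1$. Otherwise let $n=\dim X$. For a very ample line bundle $\mathcal H$ on $X$, choose a smooth complete intersection curve $i:C\to X$ of members of $|\mathcal H|$, with Jacobian $J$. The composite
\[
u_{\mathcal H}:\Pic^0_X\xrightarrow{i^*}J\xrightarrow{i_*}\Alb_X
\]
is given on Tate modules by cup product with $c_1(\mathcal H)^{n-1}$. It is an isogeny by the hard Lefschetz theorem. Let $m$ be the least value of $(\mathcal H^n)\deg u_{\mathcal H}$.

The numbers $b_i$, $t_i$, $(\mathcal H^n)$ and $\deg u_{\mathcal H}$ are locally constant in polarized smooth families of characteristic $0$, and $\ind(X)$ divides $(\mathcal H^n)$. Hence $b_i,t_i,g,m$ and $\ind(X)$ are bounded on the characteristic $0$ fibres of a smooth projective family over a noetherian base.

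\subsection{The arithmetic part}

The use of a curve to control $F^2$ goes back to Salberger. In \cite{CTR91,CP} it is combined with a theorem on $K_1$ of curves over number fields. We use a correspondence from the curve back to $X$, as in Murre's construction of the Picard motive \cite{Murre}, and this works over any field.

\begin{lemma}\label{lem:corr}
We have $m\,t_2\,N_2\subset D+N_3$.
\end{lemma}

\begin{proof}
If $b_1=0$, then $t_2$ kills $\bar H^1$, hence $F^2/F^3$. Assume $b_1\ne0$, and take $\mathcal H$ and $C$ realizing $m$. Multiplication by $\deg u_{\mathcal H}$ factors through $u_{\mathcal H}$. So there is a $k$-homomorphism $\varphi:J\to\Pic^0_X$ with $\varphi\circ i^*=\deg u_{\mathcal H}$.

Over the residue field $k'$ of a closed point of $C$, we have an Abel--Jacobi map $C\to J$ and a Poincar\'e bundle on $\Pic^0_X\times X$. Pulling back gives a line bundle on $(C\times X)_{k'}$ that induces $\varphi$. Its norm to $C\times X$ induces $[k':k]\varphi$. Summing over a hyperplane section of $C$, we get $\Gamma\in\Pic(C\times X)$ inducing $(\mathcal H^n)\varphi$.

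Put $\Gamma_*\alpha=\mathrm{pr}_{X*}(\mathrm{pr}_C^*\alpha\cup c_1(\Gamma))$ and $\psi=\Gamma_*i^*$. Pullback, cup product with $c_1(\Gamma)$ and the trace map come from morphisms in derived categories of \'etale sheaves. So $\psi$ acts on the Hochschild--Serre spectral sequence of $X$. After changing the sign of $\Gamma$ if necessary, $\psi$ acts on $W_1$ as multiplication by $m$. Since $t_2\bar H^1\subset W_1$, the operator $t_2(m-\psi)$ kills $\bar H^1$. It therefore sends $F^2$ into $F^3$.

On the other hand, $i^*N(X)\subset N(C)=D(C)$, by Proposition \ref{prop:bloch} and Lemma \ref{lem:D}(4). The operator $\Gamma_*$ commutes with corestriction and with cup product by $(a)$, and it sends divisor classes to divisor classes. So $\Gamma_*D(C)\subset D(X)$, and $\psi(N)\subset D$. For $\xi\in N_2$ we conclude that $mt_2\xi-t_2\psi(\xi)$ lies in $N\cap F^3=N_3$.
\end{proof}

\begin{theorem}\label{thm:arith}
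The integer $g\,m\,t_2\,t_3\ind(X)$ kills $N_1/D$ for every $\ell$, and hence kills $\Theta(X)$. If $k$ is a number field, the same is true of
\[
e=2\,g\,m\,t_2\,t_3.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:D}(3), $g\,t_3N_1\subset D+N_2$. By Lemma \ref{lem:corr}, it remains to kill $N_3$. A class of $H^3(k,\Lambda(2))$ that is locally trivial on $X$ vanishes over the residue field of every closed point, so it is killed by $\ind(X)$. If $k$ is a number field, $H^3(k,\Lambda(2))$ is killed by $2$.
\end{proof}

Earlier bounds of this kind are \cite[Th\'eor\`eme 2.10]{CP}, over number fields, and \cite[Th\'eor\`eme A.1]{CT17}, for varieties with $b_1=0$ and a rational point.

\subsection{The geometric part}

By Proposition \ref{prop:bloch}, the group $CH^2(X)\{\ell\}/\Theta(X)\{\ell\}$ is a quotient of $N/N_1\subset(\bar H^3)^{G_k}$. By \eqref{eq:uct},
\begin{equation}\label{eq:geo}
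[CH^2(X)\{\ell\}:\Theta(X)\{\ell\}]\le|H^4(\bar X,\Z_\ell)_\tors|\cdot|W_3^{G_k}|.
\end{equation}
The next statement makes \cite[Proposition 2.3]{CP} explicit.

\begin{proposition}\label{prop:geo}
If $k$ is a number field of degree $d$ and $X$ has at most $r$ bad places, then
$[CH^2(X)_\tors:\Theta(X)]\le t_4\,(r+2)^{12b_3d}$.
\end{proposition}

\begin{proof}
Let $v$ be a good place with $|\F_v|=q$ and geometric Frobenius $\mathrm{Fr}_v$. For $v\nmid\ell$ put $a_v=\det(q^2-\mathrm{Fr}_v\mid H^3(\bar X,\Q_\ell))$. By Deligne's theorem, $a_v$ is a nonzero integer independent of $\ell$, and $|a_v|\le(q^2+q^{3/2})^{b_3}\le q^{3b_3}$. The number of fixed points of $\mathrm{Fr}_v$ on $W_3$ is the $\ell$-part of $a_v$.

The first $r+2$ primes are at most $(r+2)^2$, and at least two of them lie below good places $v,v'$. These places have $q\le(r+2)^{2d}$. The product over $\ell$ of the bounds \eqref{eq:geo} is at most $t_4|a_va_{v'}|$.
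\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
By Theorem \ref{thm:arith} and \S\ref{ss:invariants}, the exponent of $\Theta(\mathcal X_s)$ is bounded. By \eqref{eq:geo} it suffices to bound $|W_3^{G_K}|$. Each of these groups is finite, since $K$ is finitely generated and $H^3(\mathcal X_{\bar s},\Q_\ell(2))$ has weight $-1$.

Let $\Pi$ be the image of the fundamental group of the smooth locus of $S$, acting on $H^3(\mathcal X_{\bar s},\Z_\ell(2))$ modulo torsion. We apply \cite[Theorem 1.1]{CaTa2}, whose hypothesis holds for the cohomology of a smooth projective family \cite{CaTa1}. It says that, outside a finite set, the closed points $x$ of degree at most $d$ are such that the image of $G_{k(x)}$ in $\Pi$ is open of bounded index. Add the singular points of $S$ to the finite set. A compact $\ell$-adic Lie group has finitely many open subgroups of given index. Apply this to $\Pi$ and to the Galois images at the exceptional points. It follows that the image of $G_K$ has finitely many possibilities up to conjugacy, and so $|W_3^{G_K}|$ takes finitely many values.
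\end{proof}

\section{Reminders on arithmetic duality}\label{s:duality}

Let $k$ be a number field of degree $d$, and let $L/k$ be Galois with group $G$ of order $g$. Let $\Sigma$ be a set of $\sigma$ places containing the archimedean ones and those ramified in $L$. For each place $v$ choose a place $w$ of $L$ above it, with decomposition group $G_v\subset G$. For a Galois module $A$, put
\[
\Sha^i_\Sigma(A)=\Ker\Big[H^i(k,A)\to\prod_{v\notin\Sigma}H^i(k_v,A)\Big],
\]
and let $\Sha^i(A)$ be the subgroup of classes that are trivial at all places. We extract from the classical theorems \cite{NSW,Tate} some estimates that do not involve the discriminant of $k$.

\subsection{Tori}

Let $M$ be a $G$-lattice of rank $b$, and let $T$ be the torus with $T(L)=M\otimes L^*$. For $v\notin\Sigma$ the valuation of $L_w$ gives $\ord_v:T(k_v)\to M^{G_v}$.

\begin{lemma}\label{lem:tori}
\begin{enumerate}
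\item The map $T(k)\otimes\Q\to\bigoplus_{v\notin\Sigma}M^{G_v}\otimes\Q$ is onto.
\item The cokernel of $T(k)\to\bigoplus_{v\notin\Sigma}\hat H^0(G_v,M)$ has order at most $g^{bg}$.
\item We have $|\Sha^1_\Sigma(T)|\le g^{b(g+\sigma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class group of $L$ is finite, so $L^*\otimes\Q$ maps onto the $\Q$-divisors of $L$ supported outside $\Sigma$. Tensoring with $M$ and taking $G$-invariants gives (1).

The Tate--Nakayama theorem \cite{Tate} gives isomorphisms $H^1(k_v,T)\simeq\hat H^{-1}(G_v,M)$ and an exact sequence
\[
T(k)\to\bigoplus_v\hat H^0(G_v,T(L_w))\to\hat H^{-2}(G,M)\to\Sha^1(T)\to0.
\]
The groups $\hat H^{-1}(G_v,M)$ and $\hat H^{-2}(G,M)$ are killed by $g$, and are subquotients of $M$ and $M^{\oplus g}$ respectively. Their orders are thus at most $g^b$ and $g^{bg}$, which gives (3). For $v\notin\Sigma$, a uniformizer of $k_v$ splits $T(L_w)\to M$ equivariantly. So $\hat H^0(G_v,T(L_w))\to\hat H^0(G_v,M)$ is onto, which gives (2).
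\end{proof}

\subsection{Finite and divisible modules}

\begin{lemma}\label{lem:finite}
Let $A$ be a finite Galois module.
\begin{enumerate}
\item In the group of classes of $H^1(k,A)$ unramified outside $\Sigma$, those unramified at all finite places have index at most $|A|^{2\sigma+d}$.
\item If $G_L$ acts trivially on $A(-1)$, then $|\Sha^2_\Sigma(A)|\le|A|^{g+\sigma}$.
\item Let $W\simeq\Lambda^b$ be a Galois module. Assume that $\Sigma$ contains the places above $\ell$, and that outside $\Sigma$ the module $W$ is unramified and pure of weight $-3$. Then a subquotient of $H^2(k,W)$ killed by an integer $e\ge1$ has order at most $e^{b\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At every place, $|H^2(k_v,A)|\le|A|$; at finite places this is local duality. The local Euler characteristic formula then bounds the product of the $|H^1(k_v,A)|$, over the finite places of $\Sigma$, by $|A|^{2\sigma+d}$. This gives (1).

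By Poitou--Tate duality, $\Sha^2(A)$ is dual to $\Sha^1(A')$, where $A'=\Hom(A(-1),\Q/\Z)$. By Chebotarev's theorem, $\Sha^1(A')\subset H^1(G,A')$, a group of order at most $|A|^g$. This gives (2).

Jannsen's Hasse principle for divisible modules of weight $\ne-2$ \cite[Theorem 1.5(a)]{Jannsen} says that $H^2(k,W)\simeq\bigoplus_{v\in\Sigma}H^2(k_v,W)$. Each $H^2(k_v,W)[\ell]$ is a quotient of $H^2(k_v,W[\ell])$, so it has order at most $\ell^b$. Hence $H^2(k,W)$ embeds in $\Lambda^{b\sigma}$, which gives (3).
\end{proof}

\section{Unramified lifts}\label{s:order}

Let $X/k$ be as in Theorem \ref{thm:order}, and keep the notation of Section \ref{s:exponent}. By Theorem \ref{thm:arith}, only the primes dividing $e=2gmt_2t_3$ contribute to $\Theta(X)$. Fix such a prime $\ell$. Let $\Sigma$ consist of the archimedean places, the bad places and the places dividing $e$. Then
\begin{equation}\label{eq:sigma}
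\sigma=|\Sigma|\le r+de.
\end{equation}
The group $\NS$ embeds in $\prod_{\ell'\mid e}H^2(\bar X,\Z_{\ell'}(1))$, so $L/k$ is unramified outside $\Sigma$.

\subsection{Residues at good places}

For each $v\notin\Sigma$ choose a smooth projective model $\mathcal X_v$ over $\cO_v$, with special fibre $Y_v$. We take all but finitely many of them from a single model over an open subset of $\Spec\cO_k$. Smooth and proper base change identify the $\ell$-adic cohomology of $\bar X$ with that of $\bar Y_v$. There is an exact Gysin sequence
\[
H^3(\mathcal X_v,\Lambda(2))\to H^3(X_{k_v},\Lambda(2))\xrightarrow{\partial_v}H^2(Y_v,\Lambda(1)),
\]
normalized by $\partial_v((\varpi)\cup\alpha)=\alpha|_{Y_v}$ for a uniformizer $\varpi$ and a class $\alpha$ on $\mathcal X_v$. A class on $X$ has only finitely many nonzero residues.

Put $M_v=M^{G_v}\otimes\Z_\ell$, and let $M_v'\subset M_v$ be the image of $\NS^{G_v}\otimes\Z_\ell$. The submodule $M'_v$ contains the norms from $M$, so $M_v/M'_v$ is a quotient of $\hat H^0(G_v,M)$. Put
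\[
R_v=M_v'\otimes\Lambda=(M_v\otimes\Q)/M_v'.
\]
The kernel of $R_v\to M\otimes\Lambda\subset H^2(\bar Y_v,\Lambda(1))$ is $M_v/M'_v$.

\begin{lemma}\label{lem:local}
Let $v\notin\Sigma$.
\begin{enumerate}
\item The subgroup $\Pic(Y_v)\otimes\Lambda$ of $H^2(Y_v,\Lambda(1))$ is identified with $R_v$, and it contains $\partial_v(N)$.
\item For $\xi\in F^1$, the image of $\partial_v\xi$ in $H^2(\bar Y_v,\Lambda(1))=H^1(I_v,\bar H^2)$ is the restriction of $\epsilon(\xi)$ to $I_v$. In particular $\partial_v(N_2)\subset M_v/M'_v$.
\item Let $\xi\in F^2$ satisfy $\partial_v\xi=0$. Then every $\eta\in H^2(k,\bar H^1)$ representing $\xi$ modulo $F^3$ vanishes in $H^2(k_v,\bar H^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the specialization and cycle class maps
\[
\NS\otimes\Z_\ell\to\NS(\bar Y_v)\otimes\Z_\ell\hookrightarrow H^2(\bar Y_v,\Z_\ell(1)).
\]
The composite is bijective, so both maps are. By Lang's theorem and the vanishing of $\Br(\F_v)$, the group $\Pic(Y_v)$ maps onto the Frobenius invariants of $\NS(\bar Y_v)$, with finite kernel. Hence $\Pic(Y_v)\otimes\Lambda=R_v$. If $\xi\in N$, then $\partial_v\xi$ vanishes at the generic point of $Y_v$. As $\Br(Y_v)$ injects into the Brauer group of the function field, $\partial_v\xi$ lies in $\Pic(Y_v)\otimes\Lambda$.

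(2) The identification in the statement is $\alpha\mapsto(\varpi)\cup\alpha$. Pass to the maximal unramified extension of $k_v$. It has $\ell$-cohomological dimension $1$, so $\epsilon$ becomes injective. Every $\alpha\in H^2(\bar Y_v,\Lambda(1))$ now lifts to the model. So $\xi=(\varpi)\cup\alpha$ for some $\alpha$, and both sides equal $\alpha$.

(3) The class $\xi_{k_v}$ comes from some $\tilde\xi\in H^3(\mathcal X_v,\Lambda(2))$. The spectral sequence $H^p(\F_v,\bar H^q)\Rightarrow H^{p+q}(\mathcal X_v,\Lambda(2))$ is concentrated in the columns $p=0,1$, and maps by inflation to the one for $X_{k_v}$. Inflation is injective for $p=0,1$. Since $\xi\in F^2$, it follows that $\tilde\xi=0$. Thus $\eta_{k_v}$ lies in the image of $d_2:H^0(k_v,\bar H^2)\to H^2(k_v,\bar H^1)$. This map is zero, because $H^0(k_v,\bar H^2)=H^0(\F_v,\bar H^2)$ and $H^2(\F_v,\bar H^1)=0$.
\end{proof}

Let $N_i^\nr$ be the subgroup of $N_i$ on which $\partial_v$ vanishes for all $v\notin\Sigma$.

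\begin{proposition}\label{prop:lift}
We have $N_1=N_1^\nr+D$. The subgroup $N_2^\nr+(D\cap F^2)$ has index at most $g^{b_2g}$ in $N_2$.
\end{proposition}

\begin{proof}
Take $K$ as in Lemma \ref{lem:D}(2), and let $x\in P_K$. The map $\lambda\mapsto\partial_v\gamma_K(x\otimes\lambda)$ is an element of $\Hom(\Lambda,R_v)=M'_v$. By \eqref{eq:edge} and Lemma \ref{lem:local}(2), its image in $\Hom(\Lambda,M\otimes\Lambda)=M\otimes\Z_\ell$ is $\ord_v\nu_K(x)$. Since $M'_v$ injects into $M\otimes\Z_\ell$, we obtain $\ord_v\nu_K(x)\in M'_v$ and
\[
\partial_v\gamma_K(x\otimes\lambda)=\ord_v\nu_K(x)\otimes\lambda\quad\text{in }R_v.
\]
Given $y\in T(k)$ and $q\in\Q$, choose $x$ with $\nu_K(x)=[K:k]y$, and put $\delta=\gamma_K(x\otimes q/[K:k])\in D$. Then
\begin{equation}\label{eq:delta}
\epsilon(\delta)=\tau(y\otimes q),\qquad\partial_v\delta=q\ord_v(y)\bmod M'_v\quad(v\notin\Sigma).
\end{equation}
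The map $M^{G_v}\otimes\Q\to R_v$ is onto. So by \eqref{eq:delta} and Lemma \ref{lem:tori}(1), $D$ maps onto $\bigoplus_{v\notin\Sigma}R_v$. Together with Lemma \ref{lem:local}(1), this proves the first assertion.

For $q=1$ the class $\delta$ lies in $D\cap F^2$, and its residues are the $\ord_v(y)\in M_v/M'_v$. By Lemma \ref{lem:tori}(2), the image of $D\cap F^2$ in $\bigoplus_{v\notin\Sigma}M_v/M'_v$ has index at most $g^{b_2g}$. By Lemma \ref{lem:local}(2), this direct sum contains the image of $N_2$. This proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

We estimate the outer terms of the exact sequence
\begin{equation}\label{eq:two}
0\to N_2/(D\cap F^2)\to N_1/D\to\epsilon(N_1)/\epsilon(D)\to0.
\end{equation}
Let $h_\ell$ be the $\ell$-part of $h(X)$.

\begin{proposition}\label{prop:top}
We have $|\epsilon(N_1)/\epsilon(D)|\le h_\ell\,t_3^{2\sigma+d}\,g^{b_2(g+\sigma)}$.
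\end{proposition}

\begin{proof}
By Proposition \ref{prop:lift}, every element is represented by $\epsilon(\xi)$ with $\xi\in N_1^\nr$. By Lemma \ref{lem:local}(2), $\epsilon(\xi)$ is unramified outside $\Sigma$. Its image in $H^1(k,B\{\ell\})$ therefore takes at most $h_\ell t_3^{2\sigma+d}$ values, by Lemma \ref{lem:finite}(1).

Suppose that this image is zero. Then $\epsilon(\xi)$ comes from some $\zeta\in H^1(k,T\{\ell\})$. Let $v\notin\Sigma$. Since $I_v$ acts trivially on $\bar H^2$, the map $H^1(I_v,T\{\ell\})\to H^1(I_v,\bar H^2)$ is injective. So $\zeta$ is unramified at $v$. Its image in $H^1(k_v,T)$ then comes from $H^1(\cO_v,T)$, which vanishes by Lang's theorem. Hence $\zeta$ maps into $\Sha^1_\Sigma(T)$. We conclude by Lemmas \ref{lem:D}(3) and \ref{lem:tori}(3).
\end{proof}

\begin{proposition}\label{prop:bottom}
We have $|N_2/(D\cap F^2)|\le g^{b_2g}\,2^d\,t_2^{g+\sigma}\,e^{b_1\sigma}$.
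\end{proposition}

\begin{proof}
Let $A$ be the image of $N_2^\nr$ in $N_2/(D\cap F^2)$. It has index at most $g^{b_2g}$ by Proposition \ref{prop:lift}, and it is killed by $e$ by Theorem \ref{thm:arith}. The group $H^3(k,\Lambda(2))$ is the sum of its analogues at the real places, so $|F^3|\le2^d$.

By Lemma \ref{lem:local}(3), the quotient of $A$ by the image of $N_2^\nr\cap F^3$ is a subquotient of $\Sha^2_\Sigma(\bar H^1)$. By \eqref{eq:H12}, it is thus an extension of a subquotient of $\Sha^2_\Sigma(\NS\{\ell\}(1))$ by a subquotient of $H^2(k,W_1)$, the latter killed by $e$. The module $W_1$ has corank $b_1$ and weight $-3$. Parts (2) and (3) of Lemma \ref{lem:finite} bound the two orders by $t_2^{g+\sigma}$ and $e^{b_1\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order} and Corollary \ref{cor:family}]
By Lemma \ref{lem:D}(1), the sequence \eqref{eq:two} and the last two propositions,
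\[
|\Theta(X)\{\ell\}|\le h_\ell\cdot2^d\,t_3^{2\sigma+d}\,t_2^{g+\sigma}\,g^{b_2(2g+\sigma)}\,e^{b_1\sigma}.
\]
The integers $g$ and $e$ are effectively bounded in terms of $b_2,t_2,t_3,m$. Take the product over the primes $\ell\mid e$ and use \eqref{eq:sigma}. This gives the bound on $\Theta(X)$, and Proposition \ref{prop:geo} gives the bound on $CH^2(X)_\tors$.

In the corollary, $\mathcal X_s$ has at most $r$ bad places, and its invariants are bounded by \S\ref{ss:invariants}. It remains to note that $r+2\le2^{r+1}$.
\end{proof}

\section{An Enriques surface over quadratic fields}\label{s:enriques}

We shall find rational points on many twists of the K3 cover of $X$. Following Swinnerton-Dyer's method, as applied to Kummer surfaces in \cite{SSD}, we twist two curves of genus one simultaneously so that their Selmer groups become minimal. That method assumes finiteness of Tate--Shafarevich groups. A Selmer converse theorem can replace this assumption, as in the recent work \cite{CTSk}. We use twists of $X_0(49)$, whose descent is studied in \cite{CLTZ}, so that the following published case suffices. For other constructions of nonzero zero-cycles on Enriques quotients of Kummer surfaces, see \cite{Jak}.

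\begin{theorem}[Burungale--Castella--Skinner--Tian \cite{BCST}]\label{thm:BCST}
Let $E/\Q$ be an elliptic curve with complex multiplication, whose Hecke character has conductor exactly divisible by the different of the CM field. Let $p$ be a prime of good ordinary reduction, $p=2$ being allowed. If the $p^\infty$-Selmer group of $E$ has corank one, then $E(\Q)$ is infinite.
\end{theorem}

\subsection{Descent on twists of $X_0(49)$}

Let $q_0\equiv-1\pmod{56}$ be a prime, let $I$ be a finite set of primes $\equiv1\pmod{56}$, and put $n=-q_0\prod_{p\in I}p$. Consider the $2$-isogenous curves
\[
E_n:\ y^2=x(x^2-42nx-7n^2),\qquad E_n':\ y^2=x(x^2+21nx+112n^2).
\]
The curve $E'_n$ has $j$-invariant $-3375$, so it has complex multiplication by the integers of $\Q(\sqrt{-7})$. It has the model
\[
y^2+xy=x^3+\tfrac{21n-1}4x^2+7n^2x,
\]
of discriminant $-7^3n^6$, which has good ordinary reduction at $2$. Its Hecke character has conductor $(n\sqrt{-7})$. So Theorem \ref{thm:BCST} applies to $E'_n$ with $p=2$.

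We use descent by $2$-isogeny \cite[Chapter X]{Silverman}. The descent maps send $(x,y)$ to $x$ modulo squares, except that $(0,0)$ goes to $-7$ on $E_n$ and to $7$ on $E'_n$. Let $V_v,V'_v\subset\Q_v^*/\Q_v^{*2}$ be the images of $E_n(\Q_v)$ and $E'_n(\Q_v)$. By local duality they are exact annihilators of each other under the Hilbert symbol. Let $\Sel_n,\Sel'_n\subset\Q^*/\Q^{*2}$ be the Selmer groups they define.

\begin{lemma}\label{lem:images}
Let $\theta=21+8\sqrt7$, a root of $f$. The local images are as follows.
\[
\begin{array}{c|cccccc}
v&\infty&2&7&q_0&p\in I&\text{other}\\\hline
V_v&\text{all}&\langle5\rangle&\langle-7\rangle&\text{all}&\langle n\theta\rangle&\text{units}\\
V'_v&1&\text{units}&\langle7\rangle&1&\langle n\theta\rangle&\text{units}
\end{array}
\]
\end{lemma}

\begin{proof}
The last column is the case of good reduction at an odd prime. At $\infty$, the quadratic $x^2+21nx+112n^2$ is positive, so $V'_\infty=1$. At $7$, the points $(0,0)$ show that both groups are nontrivial, and duality determines them.

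At $2$ the integer $n$ is a square, so we may compute with $n=1$. The polynomial $x^2+21x+112$ has one root in $16\Z_2$ and one root $\equiv3\pmod8$. So $V'_2$ contains $3$ and $7$, hence all units. Next, $37f(37)=-64\cdot111$ is a square in $\Q_2$, so $V_2$ contains the class of $37$, which is that of $5$. Duality gives the equalities.

At $q_0$, the number $7$ is a square and $-7$ is not. The points of order $2$ give $-7,n\theta\in V_{q_0}$, and these classes generate everything.

At $p\in I$, both $7$ and $-7$ are squares. On each curve a point of order $2$ gives a class of odd valuation, so both groups have order $2$, and $V_p=\langle n\theta\rangle$. This group is its own annihilator because $-1$ is a square.
\end{proof}

For $p\equiv1\pmod{56}$, put $\varepsilon_p=0$ if $7$ is a fourth power modulo $p$, and $\varepsilon_p=1$ otherwise. Since $\theta=\sqrt7\,(3+\sqrt7)^2/2$, the element $\theta$ is a square in $\Q_p$ exactly when $\varepsilon_p=0$. Call two distinct odd primes \emph{linked}, written $p\sim p'$, if $(p'/p)=-1$. This relation is symmetric on the primes that we use, since only $q_0$ is $3$ modulo $4$.

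For exponents $x_{q_0},x_p\in\F_2$, put $x=(-q_0)^{x_{q_0}}\prod_{p\in I}p^{x_p}$. Computing the Hilbert symbol $(x,n\theta)_p$ shows that $x$ satisfies the local condition at $p\in I$ if and only if
\begin{equation}\label{eq:graph}
\varepsilon_px_p+\sum_{p'\mid n,\ p'\sim p}(x_p+x_{p'})=0.
\end{equation}
Note that $x\equiv1\pmod{56}$. By Lemma \ref{lem:images}, $\Sel_n$ is generated by $-7$ and the $x$ that satisfy \eqref{eq:graph} for all $p\in I$. Likewise every element of $\Sel'_n$ is, up to a factor $7$, such a solution with $x_{q_0}=0$.

\begin{lemma}\label{lem:point}
Let $p_1\in I$. Suppose that the solutions of \eqref{eq:graph} are exactly $x=1$ and $x=n/p_1$. Then there is $s\in\Q^*$ with $f(p_1s^2)\in np_1\Q^{*2}$.
\end{lemma}

\begin{proof}
We have $\Sel_n=\langle-7,n/p_1\rangle$ and $\Sel'_n=\langle7\rangle$. Let $\phi:E'_n\to E_n$ be the isogeny and $\hat\phi$ its dual. The quotients of $\Sel_n$ and $\Sel'_n$ by the images of the rational points are $\Sha(E'_n)[\phi]$ and $\Sha(E_n)[\hat\phi]$. The second quotient is zero, so $\Sha(E'_n)[2]=\Sha(E'_n)[\phi]$.

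Suppose that $n/p_1$ does not come from $E_n(\Q)$. Then both descent maps have image of order $2$, so $E'_n$ has rank $0$, and $\Sha(E'_n)[2]\simeq\Z/2$. The Cassels--Tate pairing is alternating, and nondegenerate modulo the divisible subgroup. So $\Sha(E'_n)\{2\}$ is not finite cyclic, and must be $\Q_2/\Z_2$. The $2^\infty$-Selmer group then has corank one. This contradicts Theorem \ref{thm:BCST}.

Hence there is a point $(x,y)\in E_n(\Q)$ with $x=np_1s^2$ and $s\in\Q^*$. The equation of $E_n$ reads $y^2=n^2xf(x/n)$, and $f$ has no rational root. The assertion follows.
\end{proof}

\subsection{Choice of the twists}

If $56$ divides an integer $a$, then $\Q(\mu_a,\sqrt[4]7)$ is Galois over $\Q$ and quadratic over $\Q(\mu_a)$. Indeed, $\sqrt7\in\Q(\mu_{28})$, whereas $\Q(\sqrt[4]7)$ is not abelian. By Chebotarev's theorem, we can therefore choose primes $p\equiv1\pmod{56}$ one at a time, prescribing $\varepsilon_p$ and the links with all the primes already chosen. In particular, the primes in Theorem \ref{thm:enriques} exist for every $\omega$.

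\begin{proposition}\label{prop:points}
Let $p_1,\dots,p_\omega$ be as in Theorem \ref{thm:enriques}, with product $\Delta$. For each $i$ there are $s,t\in\Q^*$ such that $f(p_is^2)f(p_it^2)\in p_i\Delta\,\Q^{*2}$.
\end{proposition}

\begin{proof}
By symmetry we may take $i=1$. Choose new primes $q_0\equiv-1$ and $q_1,\dots,q_\omega\equiv1\pmod{56}$ with $\varepsilon_{q_1}=1$ and $\varepsilon_{q_j}=0$ for $j\ge2$, so that the only links among all the $p_j$ and $q_j$ are
\[
q_0\sim p_1,\quad p_1\sim q_1,\qquad q_0\sim q_j,\quad q_j\sim p_j\quad(2\le j\le\omega).
\]
Put $Q=-q_0q_1\cdots q_\omega$. We solve \eqref{eq:graph} for $n=p_1Q$ and for $n=\Delta Q$.

In both cases the equation at $q_1$ is $x_{p_1}=0$, and the equation at $p_1$ is $x_{q_1}=x_{q_0}$. Let $j\ge2$. For $n=p_1Q$, the equation at $q_j$ is $x_{q_j}=x_{q_0}$. For $n=\Delta Q$, the equation at $q_j$ is $x_{p_j}=x_{q_0}$, and the equation at $p_j$ is $x_{q_j}=x_{p_j}$. So in both cases the solutions are exactly $1$ and $n/p_1$.

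Lemma \ref{lem:point} now gives $s$ and $t$ with $f(p_1s^2)\in Q\,\Q^{*2}$ and $f(p_1t^2)\in p_1\Delta Q\,\Q^{*2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:enriques}}

Let $Y$ be the minimal resolution of the double cover $z^2=f(s^2)f(t^2)$ of $\mathbb P^1\times\mathbb P^1$. The quartic $f(s^2)$ is separable, so $Y$ is a Kummer surface. A fixed point of $\iota:(s,t,z)\mapsto(-s,-t,-z)$ would lie over $\{0,\infty\}^2$. Over these four points the cover is \'etale, and $\iota$ exchanges the two sheets, since $z$, $z/s^2$, $z/t^2$ and $z/(st)^2$ all change sign. So $X=Y/\iota$ is an Enriques surface.

In particular $H^2(X,\cO_X)=0$, $b_1=b_3=0$ and $B=\Z/2$. The field $k=\Q(\sqrt\Delta)$ has discriminant $\Delta$, so genus theory gives
\[
h(X_k)=|\Cl^+(k)/2|=2^{\omega-1}.
\]
The surface $X_k$ has at most twice as many bad places as $X$. The upper bound thus follows from Theorem \ref{thm:order}.

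By \cite{BKL}, $A_0(\bar X)=0$. Hence $CH^2(X_k)_\tors=A_0(X_k)$. Since $X$ is proper, evaluating the $\mu_2$-torsor $Y\to X$ at closed points and taking norms defines a homomorphism
\[
\mathrm{ev}:CH_0(X_k)\to k^*/k^{*2}.
\]
The image $o\in X(\Q)$ of $(0,0,7)\in Y(\Q)$ has $\mathrm{ev}(o)=1$.

Fix $i$, and take $s,t$ as in Proposition \ref{prop:points}. As $\Delta$ is a square in $k$, there is $z\in k^*$ with $p_iz^2=f(p_is^2)f(p_it^2)$. Then
\[
(s\sqrt{p_i},\ t\sqrt{p_i},\ z\sqrt{p_i})
\]
is a point of $Y$, and changing the sign of $\sqrt{p_i}$ acts on it as $\iota$. Its image $P_i$ is therefore a $k$-point of $X$, and $\mathrm{ev}(P_i-o)=p_i$. The kernel of $\Q^*/\Q^{*2}\to k^*/k^{*2}$ is generated by $\Delta$, so the $p_i$ generate a subgroup of order $2^{\omega-1}$. Hence $|A_0(X_k)|\ge2^{\omega-1}$. \qed

\end{document}
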